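\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{H^1(\R^3)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two normalized solutions: a short proof]{A short proof of the existence of two normalized solutions\\ for a Sobolev critical Schr\"odinger-Poisson-Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma>0$, $a>0$ and $p\in(\frac{10}{3},6]$. Jeanjean and Le proved that, for every $c$ below an explicit value $c_1$, the problem
\begin{equation*}
-\Delta u+\lambda u-\gamma(|x|^{-1}*|u|^2)u-a|u|^{p-2}u=0\quad\text{in }\R^3,\qquad \|u\|_{L^2(\R^3)}^2=c,
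\end{equation*}
has two positive solutions, which minimize the energy on the two parts of the Pohozaev set. We give a short proof of this theorem for the same range of $p$ and $c$. A single minimization argument produces both solutions, without Palais-Smale sequences. When $p=6$, concentration is ruled out by exchanging the values of the weak limit and of a Sobolev extremal on a small set. The extremal is not cut off, and no asymptotic expansion of its norms is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the standing waves $v(t,x)=e^{i\lambda t}u(x)$ of the Schr\"odinger-Poisson-Slater equation
\begin{equation*}
i\partial_t v+\Delta v+\gamma(|x|^{-1}*|v|^2)v+a|v|^{p-2}v=0\quad\text{in }\R\times\R^3,
\end{equation*}
where, throughout, $\gamma>0$, $a>0$ and $p\in(\frac{10}{3},6]$. Their profiles solve
\begin{equation}\label{eq}
-\Delta u+\lambda u-\gamma(|x|^{-1}*|u|^2)u-a|u|^{p-2}u=0\quad\text{in }\R^3.
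\end{equation}
Put
\begin{equation*}
A(u):=\|\nabla u\|_2^2,\quad B(u):=\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy,\quad C(u):=\|u\|_p^p,\quad D(u):=\|u\|_2^2 .
\end{equation*}
The solutions of mass $c>0$ are the critical points of the energy
\begin{equation*}
F(u):=\frac12A(u)-\frac{\gamma}{4}B(u)-\frac apC(u)\qquad\text{on}\qquad S(c):=\{u\in\Ho: D(u)=c\},
\end{equation*}
and $\lambda$ is the corresponding Lagrange multiplier.

The energy has no lower bound on $S(c)$. Since the works \cite{Jeanjean,BartschSoave,Soave}, such problems have been studied through the dilations $u^t(x):=t^{3/2}u(tx)$, $t>0$, which preserve $S(c)$, and the fiber maps
\begin{equation*}
g_u(t):=F(u^t)=\frac{t^2}{2}A(u)-\frac{\gamma t}{4}B(u)-\frac{at^\sigma}{p}C(u),\qquad \sigma:=\frac{3(p-2)}{2}\in(2,6].
\end{equation*}
One introduces the sets and levels
\begin{equation*}
\Lambda^\pm(c):=\{u\in S(c): g_u'(1)=0,\ \pm g_u''(1)>0\},\qquad \gamma^\pm(c):=\inf_{u\in\Lambda^\pm(c)}F(u).
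\end{equation*}
Let $K_H$ and $K_{GN}$ be the best constants in
\begin{equation}\label{GN}
B(u)\le K_H\,A(u)^{\frac12}D(u)^{\frac32},\qquad C(u)\le K_{GN}\,A(u)^{\frac\sigma2}D(u)^{\frac{6-p}{4}},\qquad u\in\Ho .
\end{equation}
They are finite by the Hardy-Littlewood-Sobolev, Gagliardo-Nirenberg and Sobolev inequalities. Define
\begin{equation*}
c_1:=\left(\frac{4}{\gamma K_H}\,\frac{\sigma-2}{\sigma-1}\right)^{\frac{3p-10}{4(p-3)}}\left(\frac{p}{a\sigma(\sigma-1)K_{GN}}\right)^{\frac{1}{2(p-3)}}.
\end{equation*}
Any other admissible constants in \eqref{GN} would give a smaller $c_1$. Our purpose is to give a short proof of the following result of Jeanjean and Le \cite[Theorem 1.2]{JL}.

\begin{theorem}\label{main}
Let $\gamma>0$, $a>0$, $p\in(\frac{10}{3},6]$ and $c\in(0,c_1)$. For each choice of sign, the level $\gamma^\pm(c)$ is attained at some $u_c^\pm\in\Lambda^\pm(c)$ which is bounded, continuous, positive and Schwarz symmetric, and which solves \eqref{eq} for some $\lambda=\lambda_c^\pm>0$.
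\end{theorem}

In \cite{JL}, Palais-Smale sequences lying in $\Lambda^\pm(c)$ are obtained from Ghoussoub's minimax principle, along the lines of \cite{CJ}, and their compactness is then analyzed. When $p=6$ the main difficulty is the inequality
\begin{equation}\label{strict}
\gamma^-(c)<\gamma^+(c)+\frac{1}{3\sqrt{aK_{GN}}}.
\end{equation}
It is proved by the method of Wei and Wu \cite{WeiWu}, which goes back to \cite{BN83,Tarantello}. A truncated Sobolev extremal is added to $u_c^+$, the mass is corrected, and the energy is expanded along the resulting path. Several terms have the same order as the gain, and the equation for $u_c^+$ is used to cancel them. Hence $u_c^+$ must be constructed, and shown to be bounded and positive, beforehand.

Other routes exist for the analogous equation in which the Hartree term is replaced by a mass subcritical power. Chen and Tang \cite{ChenTang} use a simpler minimax principle and prove the counterpart of \eqref{strict} with different test functions. Liu and Wu \cite{LiuWu} minimize on the Pohozaev set, in a range where the points of $\Lambda^-(c)$ may be only local maxima of their fibers, as is the case here. They obtain the second solution as a limit of Sobolev subcritical ones.

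Our proof rests on two observations. The first is that, once $u\in S(c)$ is normalized by $A(u)=1$, both critical values of $g_u$ are decreasing functions of the two numbers $B(u)$ and $C(u)$. It is therefore enough to show that, whenever a minimizing sequence loses compactness, some competitor improves on the limits of both numbers. This treats the two levels together.

The second observation provides the competitor when $p=6$. Given the weak limit $u$ and a concentrated Sobolev extremal $U_\eps$, we do not add them. We exchange their values on the small set where the peak of $U_\eps$ rises above $u$, and discard the function which no longer has a peak. If the discarded function has Dirichlet energy $\delta$, then we have saved $\delta$ in $A$. By the Sobolev inequality the cost is only $O(\delta^3)$ in $C$ and $O(\delta^2)$ in mass. This is Lemma \ref{exchange}, and it does not require $u$ to solve any equation. Inequality \eqref{strict} is not used, although it follows in a few lines; see Remark \ref{rem:strict}.

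\begin{remark}
Several ingredients are borrowed. Fixing both $A$ and $D$ by scaling is Weinstein's device \cite{Weinstein}. The computation leading to $c_1$ is that of \cite[Lemma 3.2]{JL}, attributed there to Cingolani, and the use of the Pohozaev set as a natural constraint is standard \cite{BartschSoave,Soave}. Direct minimization, with the mass constraint relaxed to an inequality, was developed by Bieganowski and Mederski \cite{BM}. Returning the energy lost by a weak limit in the form of a bubble, so as to contradict minimality, is an idea of Brezis and Nirenberg \cite{BN89}. Pasting a bubble into a small ball is familiar from harmonic maps \cite{BC}. What we have not found in the literature is the exchange argument of Lemma \ref{exchange}.
\end{remark}

Section \ref{sec2} lists the classical facts that we use. Section \ref{sec3} contains the whole proof of Theorem \ref{main}; no result of \cite{JL} is invoked.

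\medskip
\noindent{\bf Notation:} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $|E|$ for Lebesgue measure, and we set $\dot H^1(\R^3):=\{u\in L^6(\R^3):\nabla u\in L^2(\R^3)\}$. Schwarz symmetric means non-negative, radial and non-increasing in $|x|$. Functions are real valued. Allowing complex values changes nothing, since the proof of Lemma \ref{attained} begins by rearranging $|u|$.

\section{Preliminary results}\label{sec2}

By the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL}, $B$ is a continuous quartic form on $L^{12/5}(\R^3)$. The functionals $A,B,C,D$ are of class $C^1$ on $\Ho$. We also rely on the following classical results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{Rearrangement} \cite[Chapter 3 and Lemma 7.17]{LL}. For $u\in\Ho$, the Schwarz rearrangement $u^*$ of $|u|$ satisfies $A(u^*)\le A(u)$, $B(u^*)\ge B(u)$, $C(u^*)=C(u)$ and $D(u^*)=D(u)$.

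\item\label{P2} \emph{Radial compactness} \cite{Strauss}. A bounded sequence of radial functions in $\Ho$ has a subsequence which converges weakly in $\Ho$, almost everywhere, and strongly in $L^q(\R^3)$ for $2<q<6$.

\item\label{P3} \emph{The Brezis-Lieb lemma} \cite{BL}. If $(u_n)$ is bounded in $L^6(\R^3)$ and $u_n\to u$ almost everywhere, then $\|u_n\|_6^6=\|u\|_6^6+\|u_n-u\|_6^6+o(1)$.

\item\label{P4} \emph{The sharp Sobolev inequality} of Aubin and Talenti \cite[Theorem 8.3]{LL}. For $p=6$, the inequality $C(u)\le K_{GN}A(u)^3$ holds on $\dot H^1(\R^3)$, with equality for $u=(1+|x|^2)^{-1/2}$.

\item\label{P5} \emph{The Brezis-Kato theorem} \cite{BK}, \cite[Lemma B.3]{Struwe}. If $u\in\Ho$ is a weak solution of $-\Delta u=Vu$ with $V\in L^{3/2}_{loc}(\R^3)$, then $u\in L^q_{loc}(\R^3)$ for every $q<\infty$.
\end{enumerate}

We shall work on the set
\begin{equation*}
\Sigma:=\{v\in\Ho: A(v)=1,\ D(v)=c\}.
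\end{equation*}
Each $u\in\Ho\setminus\{0\}$ has a unique rescaling $\widehat u=\alpha u(\beta\,\cdot)$, with $\alpha,\beta>0$, which belongs to $\Sigma$. The two sides of each inequality in \eqref{GN} scale in the same way, so
\begin{equation}\label{hat}
B(\widehat u)=\frac{B(u)}{A(u)^{1/2}}\left(\frac{c}{D(u)}\right)^{\frac32},\qquad
C(\widehat u)=\frac{C(u)}{A(u)^{\sigma/2}}\left(\frac{c}{D(u)}\right)^{\frac{6-p}{4}}.
\end{equation}

\section{The two solutions for $\gamma>0$, $a>0$ and $p\in(\frac{10}{3},6]$}\label{sec3}

From now on $c\in(0,c_1)$ is fixed.

\subsection{The geometrical structure in terms of $B$ and $C$}

By \eqref{GN}, for $v\in\Sigma$ the pair $(B(v),C(v))$ lies in the rectangle
\begin{equation*}
\mathcal R:=(0,\bar b]\times(0,\bar d],\qquad \bar b:=K_Hc^{\frac32},\qquad \bar d:=K_{GN}c^{\frac{6-p}{4}}.
\end{equation*}
Moreover $g_v=h_{B(v),C(v)}$, where
\begin{equation*}
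h_{b,d}(t):=\frac{t^2}{2}-\frac{\gamma b}{4}\,t-\frac{ad}{p}\,t^\sigma .
\end{equation*}
For $(b,d)\in\mathcal R$ we set
\begin{equation*}
\Phi^+(b,d):=\min_{0\le t\le\rho}h_{b,d}(t),\qquad \Phi^-(b,d):=\max_{t\ge\rho}h_{b,d}(t),\qquad\text{with}\quad \rho:=\left(\frac{p}{a\sigma(\sigma-1)\bar d}\right)^{\frac1{\sigma-2}}.
\end{equation*}

\begin{lemma}\label{reduction}
The functions $\Phi^\pm$ are continuous on $\mathcal R$ and strictly decreasing in each variable, and
\begin{equation}\label{plus}
-\frac{\gamma\rho}{4}\,b\le\Phi^+(b,d)<0.
\end{equation}
Furthermore,
\begin{equation}\label{reduced}
\gamma^\pm(c)=\inf_{v\in\Sigma}\Phi^\pm(B(v),C(v)).
\end{equation}
If $v$ attains this infimum, then $v^t\in\Lambda^\pm(c)$ and $F(v^t)=\gamma^\pm(c)$ for some $t>0$.
\end{lemma}

\begin{proof}
Let $(b,d)\in\mathcal R$ and $h=h_{b,d}$. We have
\begin{equation*}
h'(\rho)\ge h'_{\bar b,\bar d}(\rho)=\frac{\sigma-2}{\sigma-1}\,\rho-\frac{\gamma K_H}{4}\,c^{\frac32}>0.
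\end{equation*}
Indeed, since $\frac32(\sigma-2)+\frac{6-p}{4}=2(p-3)$, raising both terms to the power $\sigma-2$ turns the last inequality into $c^{2(p-3)}<c_1^{2(p-3)}$. The function $h'$ is strictly concave on $[0,\infty)$, and it is negative at $0$ and near $+\infty$. So it has exactly two zeros $t^\pm$, with $0<t^+<\rho<t^-$, and
\begin{equation*}
\pm h''(t^\pm)>0,\qquad \Phi^\pm(b,d)=h(t^\pm).
\end{equation*}
For each $t>0$, $h_{b,d}(t)$ is strictly decreasing in $b$ and in $d$; hence so are $\Phi^\pm$. They are continuous because $h_{b,d}(t)$ is jointly continuous and $t^-$ is locally bounded on $\mathcal R$. By the choice of $\rho$, $h$ is convex on $[0,\rho]$. As $h(0)=0$ and $h'(0)=-\gamma b/4<0$, this gives \eqref{plus}.

Finally, the elements of $S(c)$ are the functions $v^t$ with $v\in\Sigma$ and $t>0$, and $g_{v^t}(s)=g_v(ts)$. Thus $v^t\in\Lambda^\pm(c)$ exactly when $t$ is the zero $t^\pm$ associated with $(B(v),C(v))$, and then $F(v^t)=\Phi^\pm(B(v),C(v))$. The remaining assertions follow.
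\end{proof}

\subsection{An exchange argument in the Sobolev critical case $p=6$}

\begin{lemma}\label{exchange}
Let $p=6$, and let $u\in\Ho\setminus\{0\}$ be Schwarz symmetric with $A(u)<1$ and $D(u)\le c$. Then some $v\in\Sigma$ satisfies
\begin{equation*}
B(v)>B(u)\qquad\text{and}\qquad C(v)>C(u)+K_{GN}(1-A(u))^3.
\end{equation*}
\end{lemma}

\begin{proof}
Write $K=K_{GN}$ and $L=C(u)+K(1-A(u))^3$. Since $u$ is Schwarz symmetric and nonzero, there are a ball $\Omega$, centered at some $x_0\ne0$, and constants $0<m<M$ such that $m\le u\le M$ in $\Omega$. Let $U$ be the positive multiple of $(1+|x|^2)^{-1/2}$ with $A(U)=1-A(u)$, and let $U_\eps(x):=\eps^{-1/2}U((x-x_0)/\eps)$. By scaling and \ref{P4},
\begin{equation*}
A(u)+A(U_\eps)=1,\qquad C(u)+C(U_\eps)=L.
\end{equation*}
The ball $\{U_\eps>m\}$ shrinks to $x_0$ as $\eps\to0$, and we take $\eps$ so small that it lies in $\Omega$. Put
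\begin{equation*}
\varphi:=\big(U_\eps-\max\{u,m\}\big)_+,\qquad E:=\{\varphi>0\},\qquad w:=u+\varphi,\qquad z:=U_\eps-\varphi .
\end{equation*}
Then
\begin{equation}\label{E}
\{U_\eps>M\}\subset E\subset\{U_\eps>m\}\subset\Omega .
\end{equation}
In particular $\varphi\in H^1_{loc}(\R^3)$ has compact support, so $w\in\Ho$ and $z\in\dot H^1(\R^3)$. Since $\max\{u,m\}=u$ in $\Omega$,
\begin{equation*}
(w,z)=(U_\eps,u)\quad\text{in }E,\qquad (w,z)=(u,U_\eps)\quad\text{in }\R^3\setminus E,
\end{equation*}
and the same identities hold almost everywhere for the gradients. Consequently
\begin{equation}\label{sum}
A(w)+A(z)=1,\qquad C(w)+C(z)=L.
\end{equation}

Let $\delta:=A(z)$, which is positive because $z\neq 0$. By \eqref{E} we have $|E|\to0$ and, after a change of variables,
\begin{equation*}
\delta\le\int_E|\nabla u|^2\,dx+\int_{\{U\le M\sqrt\eps\}}|\nabla U|^2\,dx\longrightarrow0\qquad\text{as }\eps\to0 .
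\end{equation*}
As $z=u\ge m$ in $E$, the Sobolev inequality for $z$ gives
\begin{equation}\label{key}
m^6|E|\le C(z)\le K\delta^3 .
\end{equation}
Hence, by H\"older's inequality and $C(U_\eps)\le K$,
\begin{equation}\label{mass}
D(w)\le D(u)+\int_EU_\eps^2\,dx\le c+|E|^{\frac23}K^{\frac13}\le c+Km^{-4}\delta^2 .
\end{equation}
Also $B(w)\ge B(u)>0$, since $w\ge u\ge0$. Inserting \eqref{sum}--\eqref{mass} into \eqref{hat}, we obtain
\begin{equation*}
B(\widehat w)\ge\frac{B(u)}{(1-\delta)^{1/2}}\left(\frac{c}{c+Km^{-4}\delta^2}\right)^{\frac32},\qquad
C(\widehat w)\ge\frac{L-K\delta^3}{(1-\delta)^3}.
\end{equation*}
The right-hand sides equal $B(u)(1+\frac\delta2+O(\delta^2))$ and $L(1+3\delta+O(\delta^2))$. So $v=\widehat w$ has the required properties when $\eps$ is small.
\end{proof}

\subsection{The existence of minimizers for $p\in(\frac{10}{3},6]$}

\begin{lemma}\label{attained}
For each sign, the infimum in \eqref{reduced} is attained at a Schwarz symmetric function.
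\end{lemma}

\begin{proof}
Let $(v_n)\subset\Sigma$ be a minimizing sequence. By \ref{P1} and \eqref{hat}, replacing $v_n$ with $\widehat{v_n^*}$ decreases neither $B$ nor $C$, so we may take $v_n$ Schwarz symmetric. Along a subsequence, $v_n$ converges to some $u$ as in \ref{P2}, and $C(v_n)\to d\in[0,\bar d]$. The limit $u$ is Schwarz symmetric, $A(u)\le1$, $D(u)\le c$ and $B(v_n)\to B(u)$. Since $A(v_n-u)\to1-A(u)$, we get from \ref{P2}--\ref{P4} that
\begin{equation}\label{d}
d=C(u)\quad\text{if }p<6,\qquad C(u)\le d\le C(u)+K_{GN}(1-A(u))^3\quad\text{if }p=6 .
\end{equation}

\emph{Step 1: $u\ne0$.} Suppose that $u=0$, so that $B(v_n)\to0$. For the sign $+$, the first inequality in \eqref{plus} gives $\gamma^+(c)\ge0$, while the second gives $\gamma^+(c)<0$. For the sign $-$, the definition of $\Phi^-$ yields
\begin{equation*}
\gamma^-(c)\ge\frac{t^2}{2}-\frac{ad}{p}\,t^\sigma\qquad\text{for all }t\ge\rho .
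\end{equation*}
If $p<6$ then $d=0$, and this is absurd. If $p=6$ then $d\le K_{GN}$, and the choice $t=(aK_{GN})^{-1/4}=5^{1/4}\rho$ gives $\gamma^-(c)\ge1/(3\sqrt{aK_{GN}})$. Now apply Lemma \ref{exchange} to the dilation $(v_1)^s$ with $0<s<1$, for which $A=s^2$ and $B=sB(v_1)$. With Lemma \ref{reduction} and the identity $\max_{t>0}(\frac12t^2-\frac\kappa6t^6)=\frac{1}{3\sqrt\kappa}$, it shows that
\begin{equation*}
\gamma^-(c)\le\Phi^-\big(sB(v_1),K_{GN}(1-s^2)^3\big)\le\frac{(1-s^2)^{-3/2}}{3\sqrt{aK_{GN}}}-\frac{\gamma\rho B(v_1)}{4}\,s .
\end{equation*}
For small $s$ the right-hand side is less than $1/(3\sqrt{aK_{GN}})$, a contradiction.

\emph{Step 2: $u$ is a minimizer.} By Step 1 and \eqref{d}, $(B(u),d)\in\mathcal R$, and so $\gamma^\pm(c)=\Phi^\pm(B(u),d)$ by continuity. The strict monotonicity of $\Phi^\pm$ then implies that
\begin{equation}\label{none}
\text{no }v\in\Sigma\text{ satisfies both }B(v)>B(u)\text{ and }C(v)\ge d .
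\end{equation}
If $p=6$, then \eqref{d}, \eqref{none} and Lemma \ref{exchange} force $A(u)=1$. Thus $d=C(u)$ for every $p$, by \eqref{d}. If $A(u)<1$ or $D(u)<c$, then $v=\widehat u$ contradicts \eqref{none}, in view of \eqref{hat}. Hence $u\in\Sigma$ and $\Phi^\pm(B(u),C(u))=\gamma^\pm(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{reduction} and \ref{attained} provide a Schwarz symmetric $u=u_c^\pm\in\Lambda^\pm(c)$ with $F(u)=\gamma^\pm(c)$. To derive the equation, fix $\psi\in\Ho$ and put, for small $|\tau|$,
\begin{equation*}
u_\tau:=\sqrt c\,\frac{u+\tau\psi}{\|u+\tau\psi\|_2}\in S(c).
\end{equation*}
Since $g_u'(1)=0$ and $\pm g_u''(1)>0$, the implicit function theorem gives a $C^1$ function $t(\tau)$ with $t(0)=1$, $g_{u_\tau}'(t(\tau))=0$ and $\pm g''_{u_\tau}(t(\tau))>0$. This means that $(u_\tau)^{t(\tau)}\in\Lambda^\pm(c)$, so $\tau\mapsto g_{u_\tau}(t(\tau))$ is minimal at $\tau=0$. Differentiating there and using $g_u'(1)=0$, we find
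\begin{equation*}
F'(u)[\psi]+\lambda\int_{\R^3}u\psi\,dx=0,\qquad\text{where }\lambda:=-\frac1cF'(u)[u].
\end{equation*}
Thus $u$ is a weak solution of \eqref{eq}. Eliminating $A(u)$ by means of $g_u'(1)=0$, we get
\begin{equation*}
c\lambda=\gamma B(u)+aC(u)-A(u)=\frac{3\gamma}{4}B(u)+\frac{a(6-p)}{2p}C(u)>0 .
\end{equation*}

By the Cauchy-Schwarz and Hardy inequalities, $W:=|x|^{-1}*u^2$ satisfies $0\le W\le2\|u\|_2\|\nabla u\|_2$. So \ref{P5} applies with $V=\gamma W+au^{p-2}-\lambda$, and $\Delta u\in L^q_{loc}(\R^3)$ for all $q<\infty$. By interior elliptic regularity $u$ is continuous. Being Schwarz symmetric, it is bounded by $u(0)$. Finally, $f:=\gamma Wu+au^{p-1}\in L^2(\R^3)$ is non-negative and nonzero, and $(-\Delta+\lambda)u=f$. Therefore
\begin{equation*}
u=\frac{e^{-\sqrt\lambda|x|}}{4\pi|x|}*f>0\quad\text{in }\R^3. \qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:strict}
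Lemma \ref{exchange} also gives \eqref{strict}. Let $p=6$, $k:=(aK_{GN})^{-1/2}$, $T:=(A(u_c^+)+k)^{1/2}$ and $u:=(u_c^+)^{1/T}$, so that $1-A(u)=k/T^2$. Put $b:=B(u)$ and $d:=C(u)+K_{GN}(1-A(u))^3$. By Lemmas \ref{reduction} and \ref{exchange}, $(b,d)\in\mathcal R$ and $\gamma^-(c)<\Phi^-(b,d)$. On the other hand,
\begin{equation*}
h_{b,d}(Ts)=g_{u_c^+}(s)+k\Big(\frac{s^2}{2}-\frac{s^6}{6}\Big),\qquad s>0.
\end{equation*}
Hence $h_{b,d}'(T)=0$. Since $T>\sqrt k>\rho$, it follows that $\Phi^-(b,d)=h_{b,d}(T)=\gamma^+(c)+k/3$.
\end{remark}

\end{document}
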